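\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{thm}
\declaretheorem[name=Corollary,sibling=thm]{cor}
\declaretheorem[name=Proposition,sibling=thm]{prop}
\declaretheorem[name=Lemma,sibling=thm]{lem}
\declaretheorem[name=Definition,sibling=thm,style=definition]{defn}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Mrt}{\mathcal{M}^{rt}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\Effb}{\overline{\operatorname{Eff}}}

\title{On extremal cycles meeting the interior of $\overline{\mathcal{M}}_{g,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

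\begin{document}

\begin{abstract}
For $g\geq2$, $n\geq g+1$ and $1\leq k\leq n+g-3$ we construct infinitely many rigid codimension-$k$ cycles that meet the interior of $\Mb_{g,n}$ and span extremal rays of the pseudo-effective cone. This extends Mullane's range $k\leq\min(n-g,g)$. The new bound on $k$ is optimal for the moduli space of curves with rational tails.
\end{abstract}

\maketitle

\section{Introduction}

Extremal rays of effective cones single out the most special subvarieties of a projective variety. For the moduli space of curves they are best understood in codimension one, and the survey~\cite{Chen} describes the much sparser picture in higher codimension. Here we use the fibres of weighted Abel--Jacobi maps to construct infinitely many rigid and extremal cycles that meet the interior of $\Mb_{g,n}$. For $n\geq g+1$ we obtain them in every dimension from $2g$ up to that of divisors.

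Chen and Coskun~\cite{CC1} found infinitely many extremal divisors in $\Mb_{1,n}$ for $n\geq3$, and Mullane~\cite{M1} did the same in $\Mb_{g,n}$ for $g\geq2$ and $n\geq g+1$. One way to reach higher codimension is to push such divisors into the boundary of a larger moduli space. This was carried out in codimension two in~\cite{CC2} and~\cite{M2}. By extending the method, Choi~\cite{Choi} showed that $\Eff^k(\Mb_{g,n})$ has infinitely many extremal rays for $k\geq2$, $g\geq3$ and $n\geq2k-2$ (improved to $n\geq 2k-3$ for $k\geq3$), and is not polyhedral for $k\geq2$, $g\geq1$ and $n\geq k+5$. All of these higher codimension cycles lie in the boundary.

Extremal cycles that meet the interior are harder to find. Chen and Tarasca~\cite{CT} and Blankers~\cite{Blankers} obtained finitely many in each $\Mb_{2,n}$ by marking Weierstrass points and conjugate pairs. Using meromorphic differentials, Mullane~\cite{M2} obtained infinitely many for $g\geq2$ and $k\leq\min(n-g,g)$, and for $g=1$ and $k\leq n-2$. Quadratic differentials give further examples in the first of these ranges~\cite{M3}. We enlarge that range, and we prove extremality in the closure of the effective cone.

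\begin{restatable}{thm}{Main}\label{thm:main}
Let $g\geq2$, $n\geq g+1$ and $1\leq k\leq n+g-3$. There are infinitely many rigid effective codimension-$k$ cycles in $\Mb_{g,n}$, all of whose components meet $\M_{g,n}$, that span distinct extremal rays of $\Effb^k(\Mb_{g,n})$. If $n\geq g+2$ or $k<g$, the cycles can be taken to be irreducible.
\end{restatable}

Setting $g=1$ in the bound on $k$ gives Mullane's range in genus one. The bound has an intrinsic meaning on the space $\Mrt_{g,n}$ of curves with rational tails. Let $N^k(\Mrt_{g,n})$ be the space of codimension-$k$ cycles on $\Mrt_{g,n}$ modulo the kernel of Faber's pairing
\[
(\gamma,\gamma')\longmapsto \deg\big(\lambda_g\lambda_{g-1}\cdot\overline{\gamma}\cdot\overline{\gamma}'\big),
\]
and let $\Effb^k(\Mrt_{g,n})$ be the closure of the effective cone in this space.

\begin{restatable}{cor}{Cones}\label{cor:cones}
Let $g\geq2$ and $n\geq g+1$. The cone $\Effb^k(\Mrt_{g,n})$ has infinitely many extremal rays if and only if $1\leq k\leq n+g-3$. For these $k$ the cone $\Effb^k(\Mb_{g,n})$ is not semialgebraic.
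\end{restatable}

Optimality is claimed only on $\Mrt_{g,n}$. We do not know whether Theorem~\ref{thm:main} extends to cycles of dimension between $2$ and $2g-1$ in $\Mb_{g,n}$, and we do not treat $n\leq g$.

In \S\ref{criteria} we give a higher codimension substitute for a covering curve with negative intersection. Suppose a subvariety is swept out by curves that are contracted by a morphism and have negative degree on a divisor. Under suitable hypotheses we produce a class that is negative on this subvariety and non-negative on all others. The use of contractions to detect extremal cycles is due to Chen and Coskun~\cite{CC2}, and was extended to nef divisors in~\cite{Choi}. Our morphisms are defined only on $\Mrt_{g,n}$. We compensate by multiplying with $\lambda_g\lambda_{g-1}$, which preserves positivity and vanishes on the rest of the moduli space.

In \S\ref{loci} we apply this to the maps $(C,p_1,\dots,p_{g+1})\mapsto\OO_C(\sum a_ip_i)$. The fibres that meet a fixed diagonal sweep out extremal cycles of every codimension up to $2g-1$ in $\Mb_{g,g+2}$. In \S\ref{chains} we link these loci into chains, adding marked points without changing the dimension. Over the hyperelliptic locus this proves Theorem~\ref{thm:main} for $n\geq g+2$. On a general curve the same construction removes the restriction $k\leq g$ of~\cite{M2}.

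\begin{restatable}{thm}{General}\label{thm:general}
Let $g\geq2$, $k\geq1$ and $n\geq g\lceil k/g\rceil+2$. There are infinitely many rigid irreducible codimension-$k$ subvarieties of $\Mb_{g,n}$ that meet $\M_{g,n}$, dominate $\Mb_g$ and span distinct extremal rays of $\Effb^k(\Mb_{g,n})$. In particular, this holds for $k\leq n-g-1$.
\end{restatable}

In \S\ref{weierstrass} we treat the remaining case $n=g+1$. The multiplicity of an Abel--Jacobi fibre at a point $(x,\dots,x)$ is the product of the Weierstrass gaps at $x$. Lower bounds on this multiplicity cut out extremal cycles in each missing codimension.

\section{Preliminaries}

\subsection{Curves with rational tails}\label{rt}
We work over $\mathbb C$ with $g\geq2$. Moduli spaces are coarse, subvarieties are closed and irreducible, and cycles have real coefficients. The space $\Mb_{g,n}$ is the quotient of a smooth projective variety by a finite group~\cite{BP}, so it has an intersection product. We write $\Eff^k$ for the cone of effective codimension-$k$ cycles modulo numerical equivalence, and $\Effb^k$ for its closure, the pseudo-effective cone. A non-zero pseudo-effective class has positive degree with respect to any ample divisor~\cite{FL}.

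Let $\pi:\Mb_{g,n}\to\Mb_g$ forget all marked points, and let $\rho_S:\Mb_{g,n}\to\Mb_{g,S}$ \emph{retain} the points indexed by $S$. The fibre of $\Mrt_{g,n}=\pi^{-1}(\M_g)$ over $C$ is $C[n]/\operatorname{Aut}(C)$, where $C[n]$ is the Fulton--MacPherson space~\cite{FM}. The map $C[n]\to C^n$ contracts the rational tails and is an isomorphism over tuples of distinct points. Thus a point of $\Mrt_{g,n}$ has an underlying \emph{configuration} $(C,p_1,\dots,p_n)$. We describe curves in a fibre by their lifts to $C[n]$, which does not affect the sign of an intersection number.

For $|S|\geq2$ put $E_S=\rho_S^*\delta_{0:S}$. On $C[n]$ this divisor is the scheme-theoretic preimage of the diagonal $\Delta_S\subset C^n$ where the points indexed by $S$ coincide. The conormal bundle of $\delta_{0:S}$ is a sum of $\psi$ classes, so $-E_S$ is nef on the support of $E_S$. A curve of positive degree on $E_S$ therefore meets $E_S$ without lying in it. Hence
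\begin{equation}\label{positive}
\text{if }\Gamma\subset C[n]\text{ and }E_S\cdot\Gamma>0,\text{ then the image of }\Gamma\text{ in }C^n\text{ is a curve meeting }\Delta_S.
\end{equation}

\subsection{The class $\lambda_g\lambda_{g-1}$}
Put $\Lambda=\lambda_g\lambda_{g-1}$. Its pullback to the normalisation of each boundary divisor of $\Mb_g$ vanishes~\cite{Faber}. So $\int\gamma:=\deg(\Lambda\cdot\overline\gamma)$ is well defined on the Chow group $A_{2g-1}(\M_g)$. For a variety proper over $\M_g$ we define $\int$ by first pushing forward to $\M_g$. Faber and Pandharipande~\cite[Corollary 2]{FP} computed the value on the stack class of the hyperelliptic locus:
\begin{equation}\label{hyp}
\int[\HH_g]=\frac{(2^{2g}-1)|B_{2g}|}{2g\,(2g+2)!}>0.
\end{equation}

The Hodge bundle $\mathbb E$ is nef~\cite{Kollar} and satisfies $c(\mathbb E)c(\mathbb E^\vee)=1$~\cite{Mumford}. Hence $\lambda_i$ is the pushforward of the $(g-1+i)$th power of the nef class $\OO(1)$ on the bundle of one-dimensional quotients of $\mathbb E$. It follows that multiplication by $\Lambda$ preserves pseudo-effectivity. In particular, $\int$ is non-negative on effective cycles.

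Call a subvariety of a variety projective over $\M_g$ \emph{essential} if its image in $\M_g$ contains a subvariety $B$ of dimension $2g-1$ with $\int B>0$. A subvariety of $\Mb_{g,n}$ is essential if its intersection with $\Mrt_{g,n}$ is. By~\eqref{hyp}, a subvariety whose image contains $\HH_g$ is essential.

\begin{lem}\label{essential}
\begin{enumerate}
\item Let $X$ be projective over $\M_g$, let $L$ be ample on $X$, and let $V\subset X$ be a subvariety of dimension $d\geq 2g-1$. Then $\int L^{d-2g+1}\cdot V\geq0$, with strict inequality exactly when $V$ is essential.
\item If $V\subset\Mb_{g,n}$ is not essential, then $\Lambda\cdot V$ is numerically trivial.
\item There is a subset $K\subset\M_g$, compact in the classical topology, that meets every essential subvariety of $\M_g$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The class $L^{d-2g+1}\cdot V$ is represented by an effective cycle on $V$. So the integral is non-negative, and it can be positive only if $V$ is essential. Conversely, given $B$ as in the definition, choose a chain of subvarieties $V=V_d\supset\dots\supset V_{2g-1}$ with $\dim V_i=i$ and with $V_{2g-1}$ mapping onto $B$. Each $L\cdot V_i$ is a positive multiple of $V_{i-1}$ plus an effective class, so the integral is positive.

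(2) The class $\Lambda\cdot V$ is pseudo-effective, and it has degree zero by (1).

(3) Let $X\to\Mb_g$ be a smooth projective Galois cover, and let $\partial\subset X$ be the preimage of the boundary. A rational cohomology class on $X$ that vanishes on a resolution of $\partial$ vanishes on $\partial$ itself~\cite[Proposition 8.2.7]{Deligne}. Hence $\Lambda$ vanishes on an open neighbourhood of $\partial$. Let $K$ be the image of the complement of this neighbourhood. If $B$ misses $K$, the preimage of $\overline B$ lies in the neighbourhood, and $\int B=0$.
\end{proof}

\subsection{Rigid and extremal cycle classes}
An effective cycle $Y$ is \emph{rigid} if every effective cycle whose class is a positive multiple of $[Y]$ is supported on the support of $Y$. We will obtain rigidity and extremality from a single inequality.

\begin{defn}
A finite non-empty set $\ZZ$ of $d$-dimensional subvarieties of $\Mb_{g,n}$ is \emph{negative} if there is a class $\alpha$ of codimension $d-2g+1$ such that, for every $d$-dimensional subvariety $V$,
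\[
\Lambda\cdot\alpha\cdot V<0\quad\Longleftrightarrow\quad V\in\ZZ.
\]
A subvariety $Z$ is negative if $\{Z\}$ is.
\end{defn}

By Lemma~\ref{essential}(2), the members of a negative set are essential.

\begin{lem}\label{extremal}
Let $\ZZ$ be a negative set of codimension-$k$ subvarieties. Some member of $\ZZ$ spans an extremal ray of $\Effb^k(\Mb_{g,n})$ that is isolated among the extremal rays, and the sum of the members of $\ZZ$ on this ray is rigid. Some member of $\ZZ$ also spans an extremal ray of $\Effb^k(\Mrt_{g,n})$.
\end{lem}

\begin{proof}
Let $Q$ be the closed cone generated by the codimension-$k$ subvarieties not in $\ZZ$, so that $\Lambda\alpha\geq0$ on $Q$. By positivity of the degree,
\[
\Effb^k(\Mb_{g,n})=Q+\sum_{Z\in\ZZ}\mathbb R_{\geq0}[Z],
\]
and this cone is generated by its extremal rays. Thus $\Lambda\alpha$ is negative on some extremal ray, and every such ray is spanned by a member of $\ZZ$. These rays are finite in number and are cut out by an open condition, so they are isolated. If an effective cycle lies on one of them, then so does each of its components, and each component therefore belongs to $\ZZ$.

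Multiplication by $\Lambda$ identifies $\Effb^k(\Mrt_{g,n})$ with a closed subcone of $\Effb^{k+2g-1}(\Mb_{g,n})$, on which $\alpha$ is a linear functional. The same argument applies to it.
\end{proof}

\subsection{Weighted Abel--Jacobi maps}\label{AJ}
We use two families $\CC\to T$ of smooth curves with a section $o$, each over a smooth irreducible base.
\begin{itemize}
\item The base $T^{gen}$ is a finite cover of $\M_{g,1}$ given by a level structure.
\item The base $T^{hyp}=\M_{0,2g+2}$ carries the curves $y^2=x(x-1)\prod_{i=1}^{2g-1}(x-t_i)$ with $o=\infty$. Every hyperelliptic curve with a marked Weierstrass point occurs.
\end{itemize}
Products of families are taken over $T$. We write $\JJ$ for the relative Jacobian, $J$ for the Jacobian of a fibre $C$, and $\iota$ for the hyperelliptic involution. For $b\in\mathbb Z^s$ put $|b|=\sum b_i$ and
\[
u_b:\CC^s\longrightarrow\JJ,\qquad (x_1,\dots,x_s)\longmapsto\sum b_i(x_i-o).
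\]
Recall that $p\mapsto p-o$ induces a surjection $\pi_1(C)\to\pi_1(J)$.

\begin{lem}\label{finite}
Suppose $u_b$ is finite. Let $W\subset\CC^{s+1}$ be a closed subset whose fibres over $T$ have dimension at most $g$, and fix an integer $h\geq2$. Then $u_{(1,Nb)}$ is finite on $W$ whenever $N$ is a sufficiently large power of $h$.
\end{lem}

\begin{proof}
Let $W'\subset\CC\times\JJ$ be the image of $W$ under the finite map $\mathrm{id}\times u_b$. Let $T_N$ be the set of $t\in T$ such that, for every $p\in C_t$, the slice $\{z:(p,z)\in W'\}$ contains a coset of $J_t[N]$.

This set is closed. Indeed, the set of $(p,z)$ with $\{p\}\times(z+J[N])\subset W'$ is closed because multiplication by $N$ is an open map. Its image in $\CC$ is closed by properness. Finally, containing a whole fibre of the open map $\CC\to T$ is a closed condition.

The sets $T_{h^m}$ decrease with $m$. For each $t$ some slice is a proper closed subset of $J_t$, since $\dim W'_t\leq g$. Its complement contains a ball, and so meets every coset of $J_t[N]$ for large $N$. Hence the $T_{h^m}$ have empty intersection, and $T_{h^m}=\emptyset$ for large $m$.

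Suppose $u_{(1,Nb)}$ contracts a curve in $W_t$ to a point $\xi$. The image of this curve in $C_t\times J_t$ is a curve contained in
\[
F=\{(p,z):(p-o)+Nz=\xi\}.
\]
By the surjectivity on fundamental groups, $F$ is a connected \'etale cover of $C_t$, and hence irreducible. So $F\subset W'_t$, which gives $t\in T_N$.
\end{proof}

\begin{lem}\label{weights}
There is $b\in\mathbb Z_{>0}^g$ with $|b|$ odd such that
\begin{enumerate}
\item $u_b:C^g\to J$ is finite for every smooth curve $C$ of genus $g$;
\item for all $1\leq\ell_1<\dots<\ell_g\leq2g-1$, the $g$ forms $\sum_ib_it_i^{\ell_j}$ have no common zero in $\PP^{g-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Start from the vector $(1)$. Apply Lemma~\ref{finite} over $T^{gen}$ with $h=2$ and $W=\CC^{s+1}$ for $s=1,\dots,g-1$. This gives vectors of odd sum satisfying (1). Each step allows infinitely many choices, so these vectors are Zariski dense in $\PP^{g-1}$. It is therefore enough to show that (2) holds for general $b$.

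Fix the exponents and put $v(z)=(z^{\ell_1},\dots,z^{\ell_g})$. Consider pairs of non-zero vectors $(t,b)$ with $\sum b_iv(t_i)=0$. The $v(t_i)$ span a space of some dimension $r<g$. A proper subspace contains $v(z)$ for only finitely many $z$. So for given $r$ the vector $t$ depends on at most $r$ parameters, and then $b$ depends on $g-r$. The condition is invariant under scaling $t$, so the vectors $b$ that occur lie in a proper closed cone.
\end{proof}

Fix such a $b$ for the rest of the paper and write $\phi=u_b$. This is a finite map between smooth varieties of the same dimension, so it is flat and surjective. The next lemma is in the spirit of Zannier's Bertini theorem for covers of tori~\cite{Zannier}.

\begin{lem}\label{integral}
Fix $(C,o)$. Let $\Gamma$ be an integral projective curve with a morphism $f:\Gamma\to J$ such that $\pi_1(\Gamma^{sm})\to\pi_1(J)$ is onto. Let $W\subsetneq\Gamma\times C^g$ be closed. For all large $N$ and all $\xi\in J$, the scheme
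\[
\Gamma'=\{(y,x)\in\Gamma\times C^g: f(y)+N\phi(x)=\xi\}
\]
is an integral curve not contained in $W$, and $\pi_1(\Gamma'^{\,sm})\to\pi_1(C^g)$ is onto.
\end{lem}

\begin{proof}
The curve $F=\{(y,z)\in\Gamma^{sm}\times J:f(y)+Nz=\xi\}$ is a connected \'etale cover of $\Gamma^{sm}$. Let $J^\circ\subset J$ be the dense open set over which $\phi$ is \'etale, and let $F^\circ$ be its preimage in $F$. We claim that for large $N$, independently of $\xi$, the set $F^\circ$ is non-empty and $\pi_1(F^\circ)\to\pi_1(J^\circ)$ is onto.

Choose smooth loops $\gamma_1,\dots,\gamma_{2g}$ at a point $y_0\in\Gamma^{sm}$ whose images under $f$ represent a basis $e_1,\dots,e_{2g}$ of the period lattice. The fibre of $F$ over $y_0$ is a coset $\Sigma$ of $J[N]$. The lift of $\gamma_i^{\mp1}$ starting at $z\in\Sigma$ ends at $z\pm e_i/N$, and its projection to $J$ has length $O(1/N)$.

Now fix finitely many loops generating $\pi_1(J^\circ)$. Approximate each, within distance $O(1/N)$, by a closed path in the grid $\Sigma$ with steps $\pm e_i/N$, using a common base point. Replace each step by the corresponding lift. This gives loops in $F$ whose projections are within $O(1/N)$ of the generators. For large $N$ the projections lie in $J^\circ$ and represent the generators, up to one short change of base point. This proves the claim.

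As $\phi^{-1}(J^\circ)$ is connected, the claim shows that
\[
\Gamma'^{\,\circ}=F^\circ\times_{J^\circ}\phi^{-1}(J^\circ)
\]
is a smooth connected curve. Its fundamental group surjects onto that of $\phi^{-1}(J^\circ)$, and hence onto $\pi_1(C^g)$. The scheme $\Gamma'$ is finite and flat over $\Gamma$, and its part over $\Gamma^{sm}$ is finite and flat over $F$. So $\Gamma'$ has no embedded points and $\Gamma'^{\,\circ}$ is dense in it. Hence $\Gamma'$ is integral.

Finally, choose $y\in\Gamma$ with $W_y\neq C^g$. For large $N$ the proper closed set $\phi(W_y)$ contains no coset of $J[N]$, so $\Gamma'\not\subset W$.
\end{proof}

From now on $N$ is a large power of $3$, and
\[
a=a(N)=(a_1,\dots,a_{g+1})=(1,Nb).
\]
Note that $|a|$ is even. The map $u_a:\CC^{g+1}\to\JJ$ is flat. Each of its fibres is a curve, finite and flat of degree $\deg(N\phi)$ over $C$ by the first coordinate.

\begin{prop}\label{AB}
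The following hold for all large powers $N$ of $3$.
\begin{enumerate}
\item[(A)] For every $(C,o)$ and all $i\neq l$, the map $u_a$ is finite on the divisors $p_i=p_l$ and $p_i=o$ of $C^{g+1}$. If $C$ is hyperelliptic, it is also finite on $p_i=\iota p_l$.
\item[(B)] There is a Zariski open set $U_N\subset\M_g$ containing $K$ such that all fibres of $u_a$ are integral for $C\in U_N$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (A) follows from Lemma~\ref{finite}. For (B), apply Lemma~\ref{integral} with $\Gamma=C$ and $f(p)=p-o$. The proof of integrality uses only the loops $\gamma_i$ and finitely many loops in $J^\circ$ whose monodromy is transitive on a fibre of $\phi$. These loops deform with $C$ and keep these properties, and the estimates $O(1/N)$ are locally uniform. So the bound on $N$ is locally uniform in $C$, and one bound works on all of $K$. In a proper flat family, geometric integrality of the fibre is an open condition~\cite[12.2.4]{EGA}. As $\JJ\to\M_g$ is proper, (B) follows.
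\end{proof}

\section{Extremal cycles from contracted curves}\label{criteria}

In this section we give a criterion for negativity and two ways to produce new negative sets from old ones.

\begin{prop}\label{key}
Let $u:\Mrt_{g,n}\to P$ be a morphism over $\M_g$ to a variety projective over $\M_g$, and let $D$ be a $\mathbb Q$-divisor on $\Mb_{g,n}$. Let $R\subset\Mrt_{g,n}$ be a closed set containing every curve that is contracted by $u$ and has negative degree on $D$. Suppose that, for some $d\geq2g$,
\begin{enumerate}
\item every essential component of $R$ has dimension at most $d$;
\item some essential component $Z$ of dimension $d$ has $\dim u(Z)=d-1$, and $D$ has negative degree on the general fibre of $Z\to u(Z)$.
\end{enumerate}
Then $\overline Z$ belongs to a negative set consisting of closures of essential $d$-dimensional components of $R$.
\end{prop}

\begin{proof}
Let $H$ be ample on $\Mb_{g,n}$. Choose a rational $\epsilon>0$ such that $D'=D+\epsilon H$ still has negative degree on the general fibre of $Z\to u(Z)$. Let $L$ be very ample on $P$. Then $\eta=u^*L$ is base point free on $\Mrt_{g,n}$. Extend it arbitrarily to a divisor class on $\Mb_{g,n}$.

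We claim that there is $m$ such that $D'+m\eta$ is $\mathbb Q$-linearly equivalent to an effective divisor on every subvariety $V\subset\Mrt_{g,n}$ not contained in $R$. This property is preserved when $m$ increases. By Noetherian induction it suffices to show that, for each subvariety $W\not\subset R$, one value of $m$ works for all $V\subset W$ not contained in some proper closed subset of $W$.

No component of a general fibre of $W\to u(W)$ lies in $R$. So on each component $D$ is non-negative on all curves not contained in a proper closed subset. A divisor on a smooth projective variety that is non-negative on every covering family of curves is pseudo-effective~\cite{BDPP}. Applying this on a resolution shows that $D'$ is big on each component of a general fibre, and hence on the generic fibre. Thus $u_*\OO_W(rD')\neq0$ for some sufficiently divisible $r>0$. It follows that $\OO_W(r(D'+m\eta))$ has a non-zero section for large $m$. This section works for every $V$ not contained in its zero locus, which proves the claim.

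Put
\[
\alpha=\eta^{d-2g}\cdot(D'+m\eta),
\]
and let $V\subset\Mb_{g,n}$ have dimension $d$. If $V$ is not essential, then $\Lambda\alpha V=0$. If $V\cap\Mrt_{g,n}\not\subset R$, then $\alpha V$ restricts to an effective class on $\Mrt_{g,n}$, so $\Lambda\alpha V\geq0$. By (1), each remaining $V$ is the closure of one of the finitely many essential $d$-dimensional components of $R$.

Finally, $u_*Z=0$ and $u_*(D'\cdot Z)=c\,[u(Z)]$ with $c<0$. The projection formula and Lemma~\ref{essential}(1) give
\[
\Lambda\cdot\alpha\cdot\overline Z=c\int L^{d-2g}\cdot u(Z)<0.\qedhere
\]
\end{proof}

\begin{lem}\label{pullback}
Let $\ZZ$ be a negative set in $\Mb_{g,n}$ whose members meet $\M_{g,n}$. For $Z\in\ZZ$ let $Z^+\subset\Mb_{g,n+1}$ be the closure of the preimage of $Z$ in $\M_{g,n+1}$. Then the $Z^+$ form a negative set.
\end{lem}

\begin{proof}
Let $\rho$ forget the last point, let $H$ be very ample on $\Mb_{g,n+1}$, and consider the class $H\cdot\rho^*\alpha$. Let $V$ have dimension $d+1$. If $\rho(V)$ lies in no member of $\ZZ$, then a general hyperplane section of $V$ has no component mapping into a member of $\ZZ$. So $\Lambda\alpha\cdot\rho_*(H\cdot V)\geq0$. Otherwise $V=Z^+$ for some $Z\in\ZZ$, and $\rho_*(H\cdot V)$ is a positive multiple of $Z$.
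\end{proof}

The next lemma is a numerical form of the argument with several forgetful maps used in~\cite{CT} and~\cite{M2}.

\begin{lem}\label{glue}
Let $I_1\cup I_2=\{1,\dots,n\}$ and $I_0=I_1\cap I_2$. Let $Z_1\subset\Mb_{g,I_1}$ and $Z_2\subset\Mb_{g,I_2}$ be negative subvarieties with the same image $Z_0$ in $\Mb_{g,I_0}$, and assume $\dim Z_2=\dim Z_0$. Suppose there is exactly one subvariety $Z\subset\Mb_{g,n}$ with
\[
\dim Z=\dim Z_1,\qquad\rho_{I_1}(Z)=Z_1,\qquad\rho_{I_2}(Z)\subset Z_2.
\]
Then $Z$ is negative.
\end{lem}

\begin{proof}
We omit pullbacks from the notation. Let $A$ be ample on $\Mb_{g,I_0}$ and $H$ very ample on $\Mb_{g,I_1}$. Put $\beta=A^{\dim Z_0-2g+1}$ and $e=\dim Z_1-\dim Z_0$. As $Z_0$ is essential, $\Lambda\beta Z_0>0$. Hence $\Lambda\beta H^eZ_1$ and $\Lambda\beta Z_2$ are positive. Scale the classes $\alpha_1,\alpha_2$ exhibiting the negativity of $Z_1,Z_2$ so that
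\[
\Lambda\alpha_1Z_1=-\Lambda\beta H^eZ_1,\qquad\Lambda\alpha_2Z_2=-\Lambda\beta Z_2.
\]
Let $V$ have the dimension of $Z$, and put $c(V)=\Lambda\beta H^eV\geq0$.

The number $\Lambda\alpha_1V$ equals $-c(V)$ if $\rho_{I_1}(V)=Z_1$, and is non-negative otherwise. The number $\Lambda\alpha_2H^eV$ equals $-c(V)$ if $\rho_{I_2}(V)\subset Z_2$, since then $\rho_{I_2*}(H^eV)$ is a multiple of $Z_2$. Otherwise it is non-negative, since $e$ general members of the base point free system $|H|$ cut $V$ in a cycle with no component mapping into $Z_2$.

Thus $\Lambda(\alpha_1+\alpha_2H^e+\beta H^e)$ is non-negative on every $V\neq Z$, and its value on $Z$ is $-c(Z)<0$.
\end{proof}

\section{Abel--Jacobi loci}\label{loci}

Curves in the fibres of Abel--Jacobi maps were used as covering curves for divisors in~\cite{M1}. Here we use them to sweep out cycles of higher codimension. For $1\leq j\leq g$ consider the following condition on $(C,o)$ and $p\in C^{g+1}$:
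\begin{equation}\label{star}
u_a(p_1,\dots,p_{g+1})=u_a(\underbrace{o,\dots,o}_{j+1},q_1,\dots,q_{g-j})\quad\text{for some }q\in C^{g-j}.
\end{equation}
We define three loci, each as the closure of a closed subset of the interior.
\begin{itemize}
\item $X^j_N\subset\Mb_{g,g+1}$, for $j\geq2$: condition \eqref{star} holds for some $o\in C$.
\item $Y^j_N\subset\Mb_{g,g+2}$: condition \eqref{star} holds with $o=p_{g+2}$.
\item $Z^j_N\subset\Mb_{g,g+2}$: the curve $C$ is hyperelliptic, $p_{g+2}=\iota p_1$, and \eqref{star} holds for some Weierstrass point $o$.
\end{itemize}
Let $\overline\HH_{g,2}\subset\Mb_{g,2}$ be the closure of the locus of hyperelliptic curves with a marked conjugate pair. It is irreducible of dimension $2g$.

\begin{prop}\label{blocks}
For large $N$ the loci $X^j_N$, $Y^j_N$ and $Z^j_N$ are negative subvarieties, of codimension $j-1$, $j$ and $g-1+j$ respectively. Each such subvariety arises for only finitely many $N$. The subvariety $\overline\HH_{g,2}$ is also negative.
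\end{prop}

\begin{proof}
Take $T=T^{gen}$ for $X^j_N$ and $Y^j_N$, and $T=T^{hyp}$ for $Z^j_N$. Let
\[
G\subset\CC^{g+1}\times\CC^{g-j}
\]
be the scheme of pairs $(p,q)$ satisfying the equation in~\eqref{star}. The map $G\to\CC^{g-j}$ is a base change of $u_a$, so it is proper and flat. Its general fibre is integral by (B), since $K$ meets $\HH_g$. Hence $G$ is irreducible of dimension $\dim T+g-j+1$.

By (A), the marked points are distinct at a general point of $G$, and a given $(C,p)$ admits only finitely many pairs $(o,q)$. So each locus is irreducible of the same dimension as $G$. As $\dim T^{gen}=3g-2$ and $\dim T^{hyp}=2g-1$, this gives the stated codimensions. Each locus is essential by~\eqref{hyp} and has dimension at least $2g$.

Put $L_a=\OO_C(\sum_{i\leq g+1}a_ip_i)$. We apply Proposition~\ref{key} with $D=-E_S$, where $u$ records $C$ and the following line bundles, and $P$ is the corresponding product of universal Picard varieties over $\M_g$.
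\[
\begin{array}{c|c|c}
\text{locus}&\text{line bundles}&S\\ \hline
X^j_N&L_a&\{1,\dots,j+1\}\\
Y^j_N&L_a,\ \OO_C(p_{g+2})&\{1,\dots,j+1,g+2\}\\
Z^j_N&L_a,\ \OO_C(p_1+p_{g+2})&\{1,\dots,j+1,g+2\}
\end{array}
\]

Let $\Gamma$ be a curve contracted by $u$ with $E_S\cdot\Gamma>0$. By~\eqref{positive} its image $\Gamma'$ in $C^n$ is a curve meeting $\Delta_S$. The coordinate $p_1$ is not constant on $\Gamma'$. Otherwise $p_2,\dots,p_{g+1}$ would be constant by the finiteness of $\phi$, and so would $p_{g+2}$ when it is present.

In the second case $p_{g+2}$ is constant on $\Gamma'$. In the third case $p_1+p_{g+2}$ moves in a pencil, so $C$ is hyperelliptic and $p_{g+2}=\iota p_1$. In that case the common coordinate at a point of $\Gamma'\cap\Delta_S$ is a Weierstrass point. Thus in all three cases a point of $\Gamma'\cap\Delta_S$ supplies a pair $(o,q)$ of the required kind, and~\eqref{star} holds along $\Gamma'$. By (A), and since $p_1$ is not constant, the general point of $\Gamma'$ has distinct coordinates. So $\Gamma$ lies in the locus, and we may take $R$ to be the part of the locus in $\Mrt_{g,n}$.

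The general fibre of $u$ on the locus is the strict transform of a fibre of $G\to\CC^{g-j}$. This curve meets $E_S$ and is not contained in it, so it has negative degree on $D$. Proposition~\ref{key} now shows that the locus is negative.

Fix $N$, and let $W\subset\CC^{g+1}$ be the closed set of tuples satisfying~\eqref{star} with $o$ arbitrary, equal to the given section, or a Weierstrass point, according to the case. Its fibres have dimension at most $g+2-j$ in the first case and $g+1-j$ in the others, so at most $g$. By Lemma~\ref{finite}, $u_{a(N')}$ is finite on $W$ for all large powers $N'$ of $3$. The locus for $N'$ is swept out by fibres of $u_{a(N')}$, so it differs from the locus for $N$.

For $\overline\HH_{g,2}$, take $u=(C,\OO_C(p_1+p_2))$ and $D=-E_{\{1,2\}}$. The contracted curves are exactly the graphs of hyperelliptic involutions, and these meet the diagonal. Proposition~\ref{key} applies again.
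\end{proof}

\section{Chains of Abel--Jacobi loci}\label{chains}

We now add marked points to these loci without changing their dimension. Let $T$ be either base and fix $j$. For powers $N_1,N_2,\dots$ of $3$, define schemes
\[
G_r\subset\CC\times(\CC^g)^r\times\CC^{g-j},
\]
with coordinates $(p,x^1,\dots,x^r,q)$, as follows. The scheme $G_1$ is the scheme $G$ of the previous proof for $N=N_1$, with $(p_1,\dots,p_{g+1})=(p,x^1)$. Let $z_r$ denote the first coordinate of $x^r$. Then $G_{r+1}$ is defined over $G_r$ by
\begin{equation}\label{link}
(z_r-o)+N_{r+1}\,\phi(x^{r+1})=0.
\end{equation}
This is condition~\eqref{star} for $(z_r,x^{r+1})$, with $j=g$ and $N=N_{r+1}$. The map $G_{r+1}\to G_r$ is finite, flat and surjective. So each $G_r\to\CC^{g-j}$ is a proper flat family of curves.

\begin{lem}\label{chainirred}
For every large $N_1$ there are $N_2,N_3,\dots$, as large as we wish, with the following properties for all $r$.
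\begin{enumerate}
\item The scheme $G_r$ is irreducible.
\item No coordinate of $x^r$ is constant on a general fibre of $G_r\to\CC^{g-j}$.
\item At a general point of $G_r$ the points $o$, $p$ and $x^s_i$ are distinct. Over $T^{hyp}$, the points $p$, $x^s_i$ and their conjugates are all distinct.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a point of $T$ where $C$ is hyperelliptic and $o$ is a Weierstrass point. Let $\Gamma_r$ be the fibre of $G_r$ over this point and $q=(o,\dots,o)$. Apply Lemma~\ref{integral} first with $\Gamma=C$ and $f=p-o$, and then successively with $\Gamma=\Gamma_r$ and $f=z_r-o$. At each step let $W$ be the set where a new coordinate is a Weierstrass point, or is equal or conjugate to another coordinate. The surjection $\pi_1(\Gamma_r^{sm})\to\pi_1(C^g)$ induced by $x^r$ supplies the hypothesis for the next step.

Thus every $\Gamma_r$ is integral, which gives (1) by flatness and the openness of integrality. The surjection on fundamental groups gives (2) on $\Gamma_r$, and the choice of $W$ gives (3) at a general point of $\Gamma_r$. Both conditions are open.
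\end{proof}

Choose the $N_r$ as in the lemma, and large enough for Proposition~\ref{blocks}. Marking suitable points on the general member of $G_r$ and taking the closure, we obtain two families of subvarieties that meet the interior.
\begin{itemize}
\item Over $T^{gen}$, mark $o,p,x^1,\dots,x^r$. This gives $Y_r\subset\Mb_{g,rg+2}$, of codimension $(r-1)g+j$ and dominating $\Mb_g$.
\item Over $T^{hyp}$, take $j=g$ and $0\leq c\leq g$. Mark $p,\iota p,x^1,\dots,x^r$, the points $\iota z_1,\dots,\iota z_{r-1}$, and the conjugates of the first $c$ coordinates of $x^r$. This gives $Z_{r,c}\subset\Mb_{g,r(g+1)+1+c}$, of dimension $2g$.
\end{itemize}

\begin{prop}\label{chainneg}
The subvarieties $Y_r$ and $Z_{r,c}$ are negative.
\end{prop}

\begin{proof}
Up to the order of the markings, $Y_1=Y^j_{N_1}$ and $Z_{1,0}=Z^g_{N_1}$. These are negative by Proposition~\ref{blocks}. We proceed by induction, applying Lemma~\ref{glue} with the following data.
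\[
\begin{array}{c|c|c|c|c}
Z&Z_1&Z_2&\text{common markings}&Z_0\\ \hline
Y_{r+1}&Y_r&Y^g_{N_{r+1}}&z_r,\ o&\Mb_{g,2}\\
Z_{r,c+1}&Z_{r,c}&\overline\HH_{g,2}&x^r_{c+1}&\text{universal curve over }\overline\HH_g\\
Z_{r+1,0}&Z_{r,1}&Z^g_{N_{r+1}}&z_r,\ \iota z_r&\overline\HH_{g,2}
\end{array}
\]
In the first and last rows the common markings are the points $p_1,p_{g+2}$ of $Z_2$. In each row $Z_2\to Z_0$ is surjective and generically finite, and $Z_1\to Z_0$ is surjective by Lemma~\ref{chainirred}(2). The subvariety $Z$ satisfies the three conditions of Lemma~\ref{glue}. It remains to show that it is the only one.

Let $V$ satisfy these conditions. The configuration of a general point of $V$ satisfies all the equations defining $Z$. In the last row this uses that~\eqref{link} does not depend on the choice of Weierstrass point $o$, which holds because $|a(N_{r+1})|$ is even. So the image of $V$ in the space of configurations lies in the image of $Z$. The latter is irreducible of dimension $\dim Z_1$. The former also has dimension $\dim Z_1$, since $V$ dominates $Z_1$ and $Z_1$ meets the interior. Hence the two images agree. By Lemma~\ref{chainirred}(3) the general configuration consists of distinct points, so $V=Z$.
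\end{proof}

The first family gives Theorem~\ref{thm:general}.

\General*

\begin{proof}
Write $k=(r-1)g+j$ with $1\leq j\leq g$, so that $r=\lceil k/g\rceil$. The subvariety $Y_r$ is negative of codimension $k$ and maps onto $Y^j_{N_1}$. By Proposition~\ref{blocks}, varying $N_1$ gives infinitely many such subvarieties. Lemma~\ref{pullback} transfers them to all $n\geq rg+2$. By Lemma~\ref{extremal} they are rigid and extremal, and by rigidity their rays are distinct.
\end{proof}

\section{Extremal cycles with $g+1$ marked points}\label{weierstrass}

For $n=g+1$ the loci $X^j_N$ cover the codimensions $k<g$. In this section we treat $g\leq k\leq2g-2$. For $(C,x)\in\M_{g,1}$ let $1=\ell_1<\dots<\ell_g\leq 2g-1$ be the Weierstrass gaps, so that the numbers $\ell_j-1$ are the vanishing orders at $x$ of holomorphic differentials. Put
\[
w(C,x)=\ell_1\cdots\ell_g.
\]
Each $\ell_j$ is upper semicontinuous, and hence so is $w$. Write $E=E_{\{1,\dots,g+1\}}$.

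\begin{lem}\label{mult}
Let $\Gamma\subset C^{g+1}$ be an integral fibre of $u_a$, with strict transform $\widetilde\Gamma\subset C[g+1]$. Then
\[
E\cdot\widetilde\Gamma=\sum_{(x,\dots,x)\in\Gamma}w(C,x).
\]
\end{lem}

\begin{proof}
Let $\omega_1,\dots,\omega_g$ be differentials vanishing to orders $\ell_j-1$ at $x$, and use the local coordinate $t=\int_x\omega_1$. Near $(x,\dots,x)$ the curve $\Gamma$ is cut out by the equations $\sum_ia_i\int_x^{p_i}\omega_j=0$. Up to constants, their initial forms are $\sum_ia_it_i^{\ell_j}$. By Lemma~\ref{weights}(2) these have no common zero on the hyperplane $t_1=0$ of $\PP^g$, so they form a regular sequence. Hence $\Gamma$ has multiplicity $\ell_1\cdots\ell_g$ at this point.

The first equation is exactly $\sum a_it_i=0$. As $|a|\neq0$, the ideal of the small diagonal restricts to the maximal ideal on $\Gamma$. The contribution of the point to $E\cdot\widetilde\Gamma$ is therefore its multiplicity.
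\end{proof}

We do not need the dimensions of the individual Weierstrass strata. A descent in the spirit of Diaz~\cite{Diaz} and Looijenga~\cite{Looijenga} shows that every dimension we require occurs.

\begin{lem}\label{descent}
For each $e$ with $2g-1\leq e\leq3g-3$ there is an integer $\tau$ such that the largest dimension of an essential subvariety of $\{w\geq\tau\}\subset\M_{g,1}$ is $e$.
\end{lem}

\begin{proof}
Put $s=4g(g-1)/11$. We first show that $(s\psi-\lambda)\cdot Y$ is an effective class for every subvariety $Y\subset\M_{g,1}$. Pass to a finite cover of $Y$ that carries the family of curves $f$ and all its theta characteristics. The translates of a theta divisor by the two-torsion points have empty intersection, because the theta functions with half-integral characteristics have no common zero. So for some theta characteristic $\vartheta$, the degree $g-1$ line bundle
\[
L=\vartheta\otimes\omega^{-1}\big((2g-2)x\big)
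\]
has no sections on the general fibre. Then $-c_1(Rf_*L)$ is the class of an effective divisor. Using $f_*\omega^2=12\lambda$ and $f_*(\omega\cdot x)=-f_*x^2=\psi$, Grothendieck--Riemann--Roch gives
\[
-c_1(Rf_*L)=-\lambda-\tfrac12f_*\big(L\cdot(L-\omega)\big)=2g(g-1)\psi-\tfrac{11}{2}\lambda,
\]
which is a positive multiple of $s\psi-\lambda$.

Next let $Y$ be essential of dimension at least $2g$, with generic gap sequence $\ell$. We claim that $Y$ contains an essential divisor on which $w>\ell_1\cdots\ell_g$. Choose a local frame of $\mathbb E$ and a relative coordinate $t$ at $x$. Form the determinant of the coefficients of $t^{\ell_j-1}dt$ in the members of the frame. A change of coordinate multiplies this minor by the $|\ell|$th power of the transition function of $\psi$, and adds a combination of minors with smaller indices. Those minors vanish identically on $Y$. So we obtain a section on $Y$ of a line bundle of class $|\ell|\psi-\lambda$. It is non-zero wherever the gap sequence equals $\ell$, and hence $w>\ell_1\cdots\ell_g$ on its zero divisor.

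The class $H=\psi+12\lambda$ is ample on $\M_{g,1}$, as it is the restriction of the ample class $\kappa_1$~\cite{Cornalba}. Since $|\ell|\geq g(g+1)/2>s$, we can write
\[
|\ell|\psi-\lambda=\epsilon H+(1+12\epsilon)(s\psi-\lambda)\qquad\text{with }\epsilon=\frac{|\ell|-s}{1+12s}>0.
\]
By Lemma~\ref{essential}(1) and the first step, $\int H^{\dim Y-2g}\cdot(|\ell|\psi-\lambda)\cdot Y>0$. Hence the zero divisor has an essential component, which proves the claim.

Starting from $\M_{g,1}$, the claim produces essential subvarieties of dimension $e$. Let $\tau$ be the largest generic value of $w$ on such a subvariety. If $\{w\geq\tau\}$ contained an essential subvariety of dimension greater than $e$, repeated use of the claim would give one of dimension $e$ with $w>\tau$. This contradicts the choice of $\tau$.
\end{proof}

\begin{prop}\label{few}
Let $g\leq k\leq2g-2$. For large $N$ there is a negative set $\ZZ_N$ of codimension-$k$ subvarieties of $\Mb_{g,g+1}$, all meeting the interior. No subvariety belongs to infinitely many $\ZZ_N$.
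\end{prop}

\begin{proof}
Put $e=4g-3-k$ and take $\tau$ from Lemma~\ref{descent}. Let $u=(C,L_a)$, with target the universal Picard variety $P$. Let $Q\subset P$ be the image, under the finite map $(C,x)\mapsto(C,\OO_C(|a|x))$, of the closed set
\[
\{w\geq\tau\}\ \cup\ \overline{\{(C,x):|a|x\sim|a|x'\text{ for some }x'\neq x\}}\ \subset\ \M_{g,1}.
\]
A relation $|a|x\sim|a|x'$ gives a cover of $\PP^1$ that is totally ramified over $0$ and $\infty$ and has at most $2g$ further branch points. Allowing for scaling, the second set has dimension at most $2g-1\leq e$. So essential subvarieties of $Q$ have dimension at most $e$.

Let $\omega=\rho_{\{1\}}^*\psi$. This class is nef, and it has the same degree $\nu=(2g-2)\deg(N\phi)$ on every integral fibre of $u_a$. Put
\[
D=\frac{\tau-1}{\nu}\,\omega-E,\qquad R=\overline{u^{-1}(Q)\cap\M_{g,g+1}}\ \cup\ \pi^{-1}(\M_g\setminus U_N),
\]
with the closure taken in $\Mrt_{g,g+1}$.

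Let $\Gamma$ be a contracted curve with $D\cdot\Gamma<0$. Then $E\cdot\Gamma>0$, so $\Gamma$ meets the interior by~\eqref{positive} and (A). If it lies over $U_N$, it is the strict transform of a whole fibre of $u_a$, and hence $E\cdot\Gamma\geq\tau$. By Lemma~\ref{mult}, either this fibre contains two points of the small diagonal, or it contains one with $w\geq\tau$. In every case $\Gamma\subset R$.

As $U_N\supset K$, no subvariety of $\pi^{-1}(\M_g\setminus U_N)$ is essential. So the essential components of $R$ meet the interior and map to essential subvarieties of $Q$. They therefore have dimension at most $e+1$, and those of dimension $e+1$ are swept out by fibres of $u_a$.

Now take an essential subvariety of $\{w\geq\tau\}$ of dimension $e$. Its general point lies over $U_N$. The fibres of $u_a$ over its image in $Q$ sweep out an essential component of $R$ of dimension $e+1$, and the general one has negative degree on $D$ by Lemma~\ref{mult}. Proposition~\ref{key} with $d=e+1=4g-2-k$ gives the negative set $\ZZ_N$.

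Every member of $\ZZ_N$ lies in $X^g_N$. As in the proof of Proposition~\ref{blocks}, for all large $N'$ the interior of $X^g_N$ contains no curve contracted by $u_{a(N')}$. Hence $\ZZ_N$ and $\ZZ_{N'}$ are disjoint for all large $N'$.
\end{proof}

We can now assemble the proof of Theorem~\ref{thm:main}.

\Main*

\begin{proof}
We have constructed sequences of negative sets in codimension $k$ in $\Mb_{g,m}$ in the following cases.
\[
\begin{array}{c|c|c}
k&m&\text{negative sets}\\ \hline
1\leq k\leq g-1&g+1&\{X^{k+1}_N\}\\
g\leq k\leq2g-2&g+1&\ZZ_N\\
g\leq k\leq2g-1&g+2&\{Z^{k-g+1}_N\}\\
k\geq2g-1&k-g+3&\{Z_{r,c}\}
\end{array}
\]
In the last row we write $m-1=r(g+1)+c$ with $r\geq1$ and $0\leq c\leq g$, and we index the sequence by $N_1$. All members of these sets meet the interior. No subvariety occurs infinitely often in one sequence, by Propositions~\ref{blocks} and~\ref{few} and the fact that $Z_{r,c}$ maps onto $Z^g_{N_1}$.

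By Lemma~\ref{pullback} we obtain sequences with the same properties for all $n\geq m$. This covers every pair $(n,k)$ in the theorem. The second row is needed only when $n=g+1$ and $k\geq g$, and in the other rows the sets have one element.

Lemma~\ref{extremal} attaches to each set an extremal ray spanned by a rigid cycle whose components belong to the set. Any subvariety with class on that ray belongs to the set. So no ray is attached to infinitely many sets of a sequence, and there are infinitely many distinct rays.
\end{proof}

Corollary~\ref{cor:cones} on the structure of the cones follows.

\Cones*

\begin{proof}
For $1\leq k\leq n+g-3$, Lemma~\ref{extremal} and the last paragraph of the previous proof apply equally to $\Effb^k(\Mrt_{g,n})$. For $k=0$ the space $N^k(\Mrt_{g,n})$ is one-dimensional. For $k\geq n+g-2$, multiplication by $\Lambda$ embeds it in $N^{k+2g-1}(\Mb_{g,n})$, which has dimension at most one because $k+2g-1\geq3g-3+n$. This proves the first statement.

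The extreme points of a compact convex semialgebraic set form a semialgebraic set, which has finitely many isolated points. By Lemma~\ref{extremal}, the rays of Theorem~\ref{thm:main} give infinitely many isolated extreme points of the degree one slice of $\Effb^k(\Mb_{g,n})$. Hence this cone is not semialgebraic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Blankers} V. Blankers, \emph{Hyperelliptic classes are rigid and extremal in genus two}, arXiv:1707.08676.

\bibitem{BP} M. Boggi and M. Pikaart, \emph{Galois covers of moduli of curves}, Compositio Math. 120 (2000).

\bibitem{BDPP} S. Boucksom, J.-P. Demailly, M. P\u{a}un and T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013).

\bibitem{Chen} D. Chen, \emph{An extremal effective survey about extremal effective cycles in moduli spaces of curves}, arXiv:1711.00538.

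\bibitem{CC1} D. Chen and I. Coskun, \emph{Extremal effective divisors on $\Mb_{1,n}$}, Math. Ann. 359 (2014).

\bibitem{CC2} D. Chen and I. Coskun, \emph{Extremal higher codimension cycles on moduli spaces of curves}, Proc. Lond. Math. Soc. 111 (2015).

\bibitem{CT} D. Chen and N. Tarasca, \emph{Extremality of loci of hyperelliptic curves with marked Weierstrass points}, Algebra Number Theory 10 (2016).

\bibitem{Choi} D. Choi, \emph{Extremal effective cycles and nef line bundles on $\overline{\mathrm M}_{g,n}$}, arXiv:2606.25576.

\bibitem{Cornalba} M. Cornalba, \emph{On the projectivity of the moduli spaces of curves}, J. Reine Angew. Math. 443 (1993).

\bibitem{Deligne} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).

\bibitem{Diaz} S. Diaz, \emph{A bound on the dimensions of complete subvarieties of $\M_g$}, Duke Math. J. 51 (1984).

\bibitem{Faber} C. Faber, \emph{A conjectural description of the tautological ring of the moduli space of curves}, in Moduli of curves and abelian varieties, Vieweg, 1999.

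\bibitem{FP} C. Faber and R. Pandharipande, \emph{Logarithmic series and Hodge integrals in the tautological ring}, Michigan Math. J. 48 (2000).

\bibitem{FL} M. Fulger and B. Lehmann, \emph{Positive cones of dual cycle classes}, Algebr. Geom. 4 (2017).

\bibitem{FM} W. Fulton and R. MacPherson, \emph{A compactification of configuration spaces}, Ann. of Math. 139 (1994).

\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES 28 (1966).

\bibitem{Kollar} J. Koll\'ar, \emph{Projectivity of complete moduli}, J. Differential Geom. 32 (1990).

\bibitem{Looijenga} E. Looijenga, \emph{On the tautological ring of $\M_g$}, Invent. Math. 121 (1995).

\bibitem{M1} S. Mullane, \emph{On the effective cone of $\Mb_{g,n}$}, Adv. Math. 320 (2017).

\bibitem{M2} S. Mullane, \emph{On the effective cone of higher codimension cycles in $\Mb_{g,n}$}, arXiv:1710.09044.

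\bibitem{M3} S. Mullane, \emph{$k$-differentials on curves and rigid cycles in moduli space}, arXiv:1905.03241.

\bibitem{Mumford} D. Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, in Arithmetic and geometry II, Birkh\"auser, 1983.

\bibitem{Zannier} U. Zannier, \emph{Hilbert irreducibility above algebraic groups}, Duke Math. J. 153 (2010).

\end{thebibliography}

\end{document}
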